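\documentclass[leqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Einstein statistical structures in every conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

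\begin{abstract}
A special statistical structure is Einstein if the Ricci tensors of its connection and of the conjugate connection equal a constant multiple of its metric. These equations, due to Fox, extend both the equations for Einstein metrics and those for affine spheres.

It is shown that, in all sufficiently large dimensions, every Riemannian conformal class on every closed manifold contains the metric of a smooth Einstein special statistical structure with negative scalar curvature. The metric can be taken arbitrarily $C^{2}$ close to any given representative of the class. Under a pinching condition on the Ricci tensor, the same holds with zero or positive scalar curvature. The cubic form is a superposition of Nash spirals, whose amplitudes are obtained from a Gaussian tensor field by means of the Lov\'asz local lemma.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

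\section{Introduction}

A Riemannian metric $h$ and a torsion-free affine connection $\nabla$ form a \emph{statistical structure} when the \emph{cubic form} $\cL_{ijk}=\nabla_{i}h_{jk}$ is completely symmetric. The structure is \emph{special} when $\cL$ is trace-free. Reflecting $\nabla$ through the Levi-Civita connection of $h$ gives the \emph{conjugate} connection $\bar\nabla$. Following Fox \cite[Section 9]{Fox-conelike}, a special statistical structure is called \emph{Einstein} if there is a constant $\lambda$ such that
\begin{equation}\label{einstein}
\Ric(\nabla)=\lambda h=\Ric(\bar\nabla).
\end{equation}
Its scalar curvature is then $n\lambda$, where $n$ is the dimension. Up to homothety, these structures are the exact Riemannian Einstein AH (affine hypersurface) structures of \cite{Fox-ahs}.

The solutions of \eqref{einstein} with $\cL=0$ are the Einstein metrics. Affine spheres also give solutions, so by the work of Cheng and Yau \cite{CY1,CY2} every closed properly convex projective manifold carries one. Surfaces are treated in \cite{Fox-2d}. Other compact examples come from invariant tensors on Lie groups and from parallel cubic forms on flat tori \cite{Fox-ahs,Fox-curv}, and \cite{Fox-conelike} lifts solutions to Einstein AH structures on circle bundles. Each of these constructions starts from a very particular geometry. The need for a systematic source of compact examples is emphasized in \cite[Section 1]{Fox-ahs}. The basic problem is the same as for Einstein metrics \cite{Besse}: which closed manifolds, and which conformal structures on them, support solutions? In large dimensions the answer is that all of them do.

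\begin{theorem}\label{main}
For every $\kappa\geq1$ there is $n_{0}(\kappa)$ with the following property. Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq n_{0}(\kappa)$ and let $\lambda\in\R$. Suppose that at each point $\Ric(g)-\lambda g$ is positive definite, and that its largest eigenvalue is at most $\kappa$ times its smallest. Then there are smooth functions $\phi$, arbitrarily small in $C^{2}$, such that $h=e^{2\phi}g$ is the metric of a smooth special statistical structure satisfying \eqref{einstein}.
\end{theorem}

Every metric satisfies the hypothesis with $\kappa=2$ once $\lambda$ is sufficiently negative. This proves the next statement.

\begin{corollary}\label{allclasses}
On a closed manifold of dimension at least $n_{0}(2)$, every Riemannian conformal structure underlies an exact Einstein AH structure with negative scalar curvature. The metrics of Einstein special statistical structures are $C^{2}$ dense in each conformal class.
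\end{corollary}

In these dimensions there is thus no topological or conformal obstruction to \eqref{einstein}, although a general conformal class contains no Einstein metric even locally. There are two further consequences.
\begin{itemize}
\item Suppose $n\geq n_{0}(\kappa)$ and $g$ has positive Ricci curvature, with ratios of eigenvalues less than $\kappa$. Then Theorem \ref{main} applies for all $\lambda$ near $0$. The conformal class of $g$ therefore supports Einstein special statistical structures with scalar curvature of each sign, including zero.
\item A solution with $\lambda<0$ can be rescaled so that $h$ is the projective Schouten tensor of $\nabla$. By \cite[Corollary 10.3]{Fox-conelike}, its cone connection then determines a closed, scalar-flat Einstein AH structure of Lorentzian signature on $M\times S^{1}$. Such a structure therefore exists for every closed $M$ of dimension at least $n_{0}(2)$.
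\end{itemize}

The theorem has two limitations. The proof gives a very large $n_{0}$, which is not computed, and smaller dimensions are left open. Also, nothing is claimed about the stronger system in which the full curvature tensors of $\nabla$ and $\bar\nabla$ are required to agree. Whether that requirement should be part of the definition of Einstein is discussed in \cite[Section 1]{Fox-ahs}. Corollary \ref{allclasses} shows that without it the equations do not restrict the conformal structure in large dimensions.

Section \ref{conformalsection} reduces \eqref{einstein} to finding a trace-free, divergence-free cubic tensor $L$ whose square $L_{iab}L_{j}{}^{ab}$ is a given expression in $\phi$. The plan for solving this is taken from Nash's embedding theorem \cite{Nash,Gromov}. Rapidly rotating spirals give an approximate solution, which is then perturbed to an exact one. As in the work of De Lellis and Sz\'ekelyhidi on the Euler equations \cite{DS}, the spirals are made divergence-free by a projection. The freedom to vary $\phi$ makes the linearized equation underdetermined elliptic, so no derivatives are lost.

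The main difficulty is to choose the amplitudes of the spirals. They must satisfy quadratic identities and a nondegeneracy condition at every point, whatever the topology of $TM$. Section \ref{phasesection} shows that $33$ phase functions suffice on any manifold. Section \ref{randomsection} uses this bound to find tensor fields that satisfy the identities approximately at all points. Section \ref{orthogonalsection} corrects them to exact solutions. These two sections borrow ideas from the theory of operator scaling: Gaussian tensors have a spectral gap, and such a gap controls the scaling in operator norm \cite{KLR,FORW}. The versions needed here are proved directly. Section \ref{proofsection} contains the perturbation argument.

\subsection*{Notational conventions}
The background metric $g$ has Levi-Civita connection $D$. It is used to identify vectors with covectors and two-tensors with endomorphisms. The bundles of symmetric and trace-free symmetric $k$-tensors are $S^{k}$ and $S^{k}_{0}$, and $\Sym$ is the orthogonal projection onto $S^{3}$. Complete contraction defines $\la\,\cdot\,,\,\cdot\,\ra$ and $|\cdot|$. The operator norm of an endomorphism $u$ is $\|u\|$, its transpose is $u^{t}$, and $xy^{t}$ is the map $z\mapsto\la y,z\ra x$.

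For $A,B\in S^{3}$, a vector $x$, and a two-tensor $w$, put $A_{x}=A(x,\cdot\,,\cdot\,)$, $A(w)_{i}=A_{iab}w^{ab}$, and $\|A\|=\sup_{|x|=1}|A_{x}|$. Define
\[
(A\circ B)(x,y)=\la A_{x},B_{y}\ra,\qquad A\cdot B=A\circ B+B\circ A,\qquad Q(A)=A\circ A.
\]

\section{The Einstein equations in a conformal class}\label{conformalsection}

Fix $g$ and $\lambda$, suppose $n\geq5$, and define
\begin{equation}\label{Tdefined}
\begin{split}
\cT(\phi)&=e^{2n\phi}\left(\Ric(e^{2\phi}g)-\lambda e^{2\phi}g\right)\\
&=e^{2n\phi}\left(\Ric(g)-(n-2)(Dd\phi-d\phi\otimes d\phi)+\left(\Delta\phi-(n-2)|d\phi|^{2}-\lambda e^{2\phi}\right)g\right),
\end{split}
\end{equation}
where $\Delta=-\tr Dd$. Write $T=\cT(0)=\Ric(g)-\lambda g$, and let $\cT'$ be the linearization of $\cT$ at $0$.

\begin{lemma}\label{reduction}
If $L\in\Gamma(S^{3}_{0})$ and $\phi\in C^{\infty}(M)$ satisfy
\begin{equation}\label{system}
\dv L=0,\qquad Q(L)=\cT(\phi),
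\end{equation}
then the special statistical structure with metric $h=e^{2\phi}g$ and cubic form $\cL=2e^{(2-n)\phi}L$ satisfies \eqref{einstein}.
\end{lemma}

\begin{proof}
The connections $\nabla$ and $\bar\nabla$ differ from the Levi-Civita connection of $h$ by $\mp\frac12h^{kp}\cL_{ijp}$. Since $\cL$ is trace-free, their Ricci tensors are $\Ric(h)\mp\frac12\dv_{h}\cL-\frac14Q_{h}(\cL)$. For a section $A$ of $S^{3}_{0}$, the formula for a conformal change of connection gives $\dv_{h}A=e^{-2\phi}(\dv A+(n-2)A_{d\phi})$. Hence $\dv_{h}\cL=0$. Finally, $\frac14Q_{h}(\cL)=e^{-2n\phi}Q(L)=\Ric(h)-\lambda h$.
\end{proof}

\begin{remark}
The same computation shows that \eqref{einstein} implies $\Ric(h)-\lambda h=\frac14Q_{h}(\cL)\geq0$. Thus $\Ric(g)\geq\lambda g$ is necessary for the conclusion of Theorem \ref{main}.
\end{remark}

The calculus of classical pseudodifferential operators, and their boundedness on $L^{p}$ Sobolev spaces for $1<p<\infty$, are used freely \cite{Taylor}. The operator $\dv:\Gamma(S^{3}_{0})\to\Gamma(S^{2}_{0})$ has surjective symbol. Indeed, the adjoint symbol is injective, because $|x|^{2}$ does not divide the product of a nonzero linear form and a nonzero harmonic quadratic form. So $\dv\dv^{*}$ is elliptic, and has a Green's operator $\mathcal{G}$ of order $-2$. The operator
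\begin{equation}\label{Pidefined}
\Pi=1-\dv^{*}\mathcal{G}\dv
\end{equation}
has order $0$ and satisfies $\dv\Pi=0$. Its principal symbol at $\xi$ is the orthogonal projection onto $S^{3}_{0}(\xi^{\perp})$.

\begin{definition}
A tensor $L\in S^{3}_{0}$ is \emph{elliptic} if for every unit covector $\xi$ the map
\begin{equation}\label{symbol}
S^{3}_{0}(\xi^{\perp})\oplus\R\to S^{2},\qquad(\ell,\psi)\mapsto L\cdot\ell-\psi\left((n-2)\xi\otimes\xi+g\right),
\end{equation}
is surjective.
\end{definition}

This condition is open and is invariant under rescaling $L$. By \eqref{Tdefined}, it holds at every point for a section $L$ exactly when the order $0$ operator
\begin{equation}\label{Pdefined}
P_{L}(\ell,\psi)=L\cdot\Pi\ell-\cT'(1+\Delta)^{-1}\psi
\end{equation}
has surjective principal symbol.

\section{Decomposition of a positive tensor using boundedly many phases}\label{phasesection}

The amplitude of a divergence-free wave must annihilate the differential of its phase, so its square is degenerate. The next lemma writes a positive tensor as a sum of suitable degenerate ones. It is essential that the number of summands is independent of $M$ and $n$.

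\begin{lemma}\label{phases}
Let $(M,g)$ be closed, with $n\geq5$, and let $H\in\Gamma(S^{2})$ have its eigenvalues in $[\kappa^{-1},\kappa]$. There are smooth functions $\rho_{a},\vartheta_{a}$ and smooth positive semidefinite $s_{a}\in\Gamma(S^{2})$, for $1\leq a\leq33$, such that:
\begin{enumerate}
\item $\sum\rho_{a}^{2}=3$ and $\sum\rho_{a}^{2}s_{a}^{2}=H$.
\item On $\supp\rho_{a}$, $d\vartheta_{a}\neq0$ and $s_{a}d\vartheta_{a}=0$.
\item $\|s_{a}\|\leq\sqrt\kappa$, and at most one eigenvalue of $s_{a}$ is less than $1/(2\sqrt\kappa)$.
\item At each point, the map $(S_{a})\mapsto\sum\rho_{a}^{2}s_{a}S_{a}s_{a}$ from $(S^{2})^{33}$ to $S^{2}$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_{1},e_{2},e_{3}$ be independent vectors with Gram matrix $\gamma$ and span $V$. Let $e^{1},e^{2},e^{3}$ be the dual basis of $V$, and let $p$ be the orthogonal projection onto $V^{\perp}$. For $\{i,k,l\}=\{1,2,3\}$ put
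\[
\sigma_{i}=\tfrac13p+\tfrac12\gamma_{kk}\,e^{k}\otimes e^{k}+\tfrac12\gamma_{ll}\,e^{l}\otimes e^{l}+\gamma_{kl}\,(e^{k}\otimes e^{l}+e^{l}\otimes e^{k}),
\]
with no summation. Then $\sigma_{i}e_{i}=0$ and $\sum\sigma_{i}=I$. If $\gamma$ lies in a small fixed neighborhood $\mathcal{N}$ of the $3\times3$ identity matrix, the eigenvalues of $\sigma_{i}$ on $e_{i}^{\perp}$ lie in $[\frac14,1]$.

The $4\times n$ matrices of rank at most $2$ have codimension $2(n-2)>n$. By jet transversality there is a smooth map $f:M\to\R^{4}$ of rank at least $3$ everywhere. The matrices $\la df_{k},Hdf_{l}\ra$ define a map $\chi$ from $M$ to the space $\R^{10}$ of symmetric bilinear forms on $\R^{4}$. Each value of $\chi$ is positive semidefinite of rank at least $3$. It therefore has a neighborhood on which some fixed triple $b_{1},b_{2},b_{3}\in\R^{4}$ has Gram matrix in $\mathcal{N}$.

Triangulate $\R^{10}$ so finely that each open star of the barycentric subdivision that meets $\chi(M)$ lies in such a neighborhood. Assign to each such star the corresponding triple. For $0\leq\alpha\leq10$, the open stars of the barycenters of the $\alpha$-simplices are pairwise disjoint. Let $U_{\alpha}\subset M$ be the preimage of their union. On the preimage of each star put $\vartheta_{\alpha,i}=\la b_{i},f\ra$. This defines smooth functions on $U_{\alpha}$, and the vectors $e_{i}=H^{1/2}d\vartheta_{\alpha,i}$ have Gram matrix in $\mathcal{N}$.

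Define $s_{\alpha,i}=(H^{1/2}\sigma_{i}H^{1/2})^{1/2}$ on $U_{\alpha}$. It is smooth because its rank is constant. Its kernel is spanned by $d\vartheta_{\alpha,i}$, it satisfies (3), and $\sum_{i}s_{\alpha,i}^{2}=H$. Choose $\rho_{\alpha}$ supported in $U_{\alpha}$ with $\sum\rho_{\alpha}^{2}=1$, and put $\rho_{\alpha,i}=\rho_{\alpha}$. Use a cutoff function, equal to $1$ near $\supp\rho_{\alpha}$, to extend $\vartheta_{\alpha,i}$ to $M$ and to interpolate between $s_{\alpha,i}$ and $I$. With $a=(\alpha,i)$, this gives (1)--(3).

For (4), choose $\alpha$ with $\rho_{\alpha}\neq0$ at the given point. A quadratic form orthogonal to the image vanishes on the three distinct hyperplanes $\ker d\vartheta_{\alpha,i}$, and so is zero.
\end{proof}

\section{Random cubic tensor fields}\label{randomsection}

Fix an integer $J$ and a real number $K\geq1$. Let $s_{1},\dots,s_{J}\in\Gamma(S^{2})$ be positive semidefinite fields on a closed Riemannian $n$-manifold. Assume that $\|s_{j}\|\leq K$, and that at most one eigenvalue of $s_{j}$ is less than $1/K$. A \emph{word} is a product of at most six of the $s_{j}$, the identity included. Put
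\[
\ep=n^{-1/10}.
\]
In this section and the next, the positive constants $C$ and $c$, and the meaning of ``$n$ is large'', depend only on $J$, $K$, and the parameter $b$ of Definition \ref{regular}. They do not depend on $M$ or $n$.

For $G,G'\in S^{3}$ and endomorphisms $u,v,w$, define $\cB_{G,G'}(u,v,w)=\la G,(u\otimes v\otimes w)G'\ra$. This is symmetric in $u,v,w$. Since $|(u\otimes I\otimes I)G|\leq\|G\||u|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{basic}
\begin{gathered}
|\cB_{G,G'}(xy^{t},v,w)|\leq\|G\|\|G'\|\,|x||y|\,\|v\|\|w\|,\qquad|\cB_{G,G'}(u,v,w)|\leq\|G\|\|G'\|\,|u||v|\,\|w\|,\\
|G(w)|\leq\|G\||w|,\qquad\|\Sym((u\otimes v\otimes w)G)\|\leq\|u\|\|v\|\|w\|\|G\|.
\end{gathered}
\end{equation}
Given $G_{1},\dots,G_{J}\in S^{3}$, write $\cB_{ik}=\cB_{G_{i},G_{k}}$ and
\[
\cB^{0}_{ik}(u,v,w)=\cB_{ik}(u,v,w)-\delta_{ik}\,n^{-2}\tr u\,\tr v\,\tr w.
\]

\begin{definition}\label{regular}
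The tuple $(G_{j})$ is \emph{$b$-regular} at a point if, for all $i,k$, all words $v,w$, all vectors $x,y$, and all endomorphisms $u,u'$,
\begin{align}
\label{R1}|\cB^{0}_{ik}(xy^{t},v,w)|&\leq b\ep\,|x||y|,\\
\label{R2}|\cB^{0}_{ik}(u,u',w)|&\leq b\ep\,|u||u'|,\\
\label{R3}|G_{i}(w)|&\leq b\ep\sqrt n.
\end{align}
\end{definition}

Taking $v=w=I$ in \eqref{R1} shows that $\|G_{j}\|^{2}\leq1+b\ep$. The next lemma then follows at once from \eqref{basic}.

\begin{lemma}\label{stability}
If $(G_{j})$ is $b$-regular and $\|G_{j}'-G_{j}\|\leq b\ep$ for all $j$, then $(G_{j}')$ is $b'$-regular, where $b'$ depends only on $K$ and $b$.
\end{lemma}

Two results from probability are needed. The Hanson--Wright inequality \cite{RV} states that, for a standard Gaussian vector $Z$, a matrix $N$, and $t>0$,
\begin{equation}\label{HW}
\mathbb{P}\left(|\la Z,NZ\ra-\tr N|>t\right)\leq2\exp\left(-c\min\{t^{2}/|N|^{2},\,t/\|N\|\}\right),
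\end{equation}
with an absolute constant $c$. The Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} concerns finitely many events, each of probability at most $p$, and each independent of the collection of all but at most $d$ of the others. It states that if $ep(d+1)\leq1$, then with positive probability none of them occurs.

\begin{lemma}\label{random}
There is $b=b(J,K)$ such that, if $n$ is large, there are $G_{1},\dots,G_{J}\in\Gamma(S^{3})$ that are $b$-regular at every point of $M$.
\end{lemma}

\begin{proof}
By Lemma \ref{stability} and smooth approximation, it suffices to find continuous $1$-regular sections.

Embed $M$ in $\R^{m}$, where $m=2n+1$. Polar decomposition of the differential gives linear isometric embeddings $\iota_{q}:T_{q}M\to\R^{m}$ depending continuously on $q\in M$. A \emph{cube} means a closed unit cube with vertices in $\mathbb{Z}^{m}$. After dilating the embedding by a large factor, any two points $q,q'\in M$ in one cube are as close in $M$ as desired. It may thus be assumed that there is an isometric identification of $T_{q}M$ with $T_{q'}M$ under which
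\begin{equation}\label{slow}
\|\iota_{q}-\iota_{q'}\|\leq n^{-5},\qquad\|s_{j}(q)-s_{j}(q')\|\leq n^{-5}.
\end{equation}

For $z\in\mathbb{Z}^{m}$ and $1\leq j\leq J$, let $Z_{j,z}$ be independent standard Gaussian elements of $(\R^{m})^{\otimes3}$. Put $\omega_{0}(t)=\cos(\pi t/2)$ and $\omega_{1}(t)=\sin(\pi t/2)$. For $t\in[0,1]^{m}$ define
\begin{equation}\label{field}
Z_{j}(z+t)=\sum_{e\in\{0,1\}^{m}}\omega_{e_{1}}(t_{1})\cdots\omega_{e_{m}}(t_{m})\,Z_{j,z+e}.
\end{equation}
This is a continuous field on $\R^{m}$, and its values at any one point are independent standard Gaussians as $j$ varies. Define
\[
G_{j}(q)=\tfrac{\sqrt6}{n}\Sym\left(\iota_{q}^{*}Z_{j}(q)\right),\qquad q\in M.
\]
Call a cube \emph{bad} if it contains a point of $M$ at which $(G_{j})$ is not $1$-regular. This event depends only on the Gaussians at the vertices of the cube. Finitely many cubes meet $M$, and each shares a vertex with $3^{m}-1$ others. By the local lemma, it suffices to show that a given cube is bad with probability at most $\exp(-n^{3/2})$.

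Fix a cube and a point $q_{0}\in M$ in it. Extend the formula \eqref{field} for this cube to all $t$ in the torus $(\R/4\mathbb{Z})^{m}$, and let $M_{j}$ be the maximum of $|Z_{j}|$ there. Each partial derivative of $Z_{j}$ is $\pi/2$ times another value of $Z_{j}$. Hence $M_{j}$ is at most twice the maximum over a grid of $(Cm)^{m}$ points. A standard Gaussian in dimension $m^{3}$ has norm greater than $n^{2}/2$ with probability at most $\exp(-cn^{4})$. So, outside an event of probability $\exp(-n^{3})$, all $M_{j}\leq n^{2}$.

When these bounds hold, the left sides of \eqref{R1}--\eqref{R3} are $Cn^{3}$-Lipschitz in $\iota$, in the $s_{j}$, in $t$ (for the sup norm), and in the arguments $x,y,u,u'$ of norm at most $1$. By \eqref{slow}, at the cost of errors $O(n^{-2})$, the fields $\iota$ and $s_{j}$ may be frozen at $q_{0}$, and the remaining parameters may be restricted to deterministic $n^{-5}$-nets. The nets for $t$, $x$, and $y$ have at most $\exp(Cn\log n)$ points.

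For fixed parameters, $\cB_{ik}(u,v,w)$ is a quadratic form in a standard Gaussian vector. Its matrix $N$ satisfies
\[
|N|\leq6n^{-2}|u||v||w|,\qquad\|N\|\leq6n^{-2}\|u\|\|v\|\|w\|.
\]
The expectation of $\cB^{0}_{ik}(u,v,w)$ is
\[
\delta_{ik}\,n^{-2}\left(\tr u\,\tr(vw)+\tr v\,\tr(uw)+\tr w\,\tr(uv)+\tr(uvw)+\tr(uwv)\right).
\]
This is $O(1/n)$ for arguments of norm at most $1$ in both \eqref{R1} and \eqref{R2}. It remains to bound the probability of a deviation from the mean greater than $\ep/8$.

For \eqref{R1}, $|N|\leq C/n$ and $\|N\|\leq C/n^{2}$. By \eqref{HW}, the probability is at most $2\exp(-cn^{1.8})$.

For \eqref{R2}, $|N|\leq Cn^{-3/2}$. The singular value decomposition writes any $u$ with $|u|\leq1$ as a sum of two endomorphisms of norm at most $1$. One has rank at most $\ep^{-4}$, and the other has operator norm at most $\ep^{2}$. Decomposing $u$ and $u'$ in this way gives four terms, of two kinds.
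\begin{itemize}
\item If one argument has operator norm at most $\ep^{2}$, then $\|N\|\leq C\ep^{2}/n^{2}$. The probability is at most $2\exp(-cn^{2.1})$, and the net has at most $\exp(Cn^{2}\log n)$ points.
\item If both arguments have rank at most $\ep^{-4}=n^{0.4}$, then $\|N\|\leq C/n^{2}$. The probability is at most $2\exp(-cn^{1.9})$, and the net has at most $\exp(Cn^{1.4}\log n)$ points.
\end{itemize}

For \eqref{R3}, if $|x|=1$ then $\la x,G_{i}(w)\ra$ is a centered Gaussian of variance at most $C/n$. Its absolute value exceeds $\ep\sqrt n/2$ with probability at most $2\exp(-cn^{1.8})$.

The number of words and indices is bounded in terms of $J$. Summing over these and over the nets gives the required bound for large $n$.
\end{proof}

\section{Orthogonal systems of cubic tensors}\label{orthogonalsection}

Keep the notation of Section \ref{randomsection}. Put $t_{j}=n^{-1}\tr s_{j}^{2}$, and let $\cS_{j}=\{X\in S^{3}:X(s_{j}^{2})=0\}$. With a tuple $(G_{j})$ associate tensors $A_{j}$ and endomorphisms $\Gamma_{ij}$ by
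\begin{equation}\label{Adefined}
A_{j}=t_{j}^{-1}(s_{j}\otimes s_{j}\otimes s_{j})G_{j},\qquad\la x,\Gamma_{ij}y\ra=\cB_{ij}(xy^{t},s_{i}s_{j},s_{i}s_{j}).
\end{equation}
Then $\Gamma_{ji}=\Gamma_{ij}^{t}$. The tensor $A_{j}$ annihilates $\ker s_{j}$, it is trace-free if $G_{j}\in\cS_{j}$, and
\begin{equation}\label{AGamma}
A_{i}\circ A_{j}=(t_{i}t_{j})^{-1}s_{i}\Gamma_{ij}s_{j}.
\end{equation}

For $q=s_{j}^{2}$ and a vector $\tau$, the contraction of $\Sym(\tau\otimes q)$ with $q$ is $\frac13(|q|^{2}+2q^{2})\tau$. Hence
\begin{equation}\label{projection}
\pi_{j}X=X-\Sym(\tau\otimes q),\qquad\tau=3(|q|^{2}+2q^{2})^{-1}X(q),
\end{equation}
is a projection onto $\cS_{j}$, which is therefore a smooth subbundle. Since $cn\leq|q|^{2}\leq Cn$,
\begin{equation}\label{taubound}
|\tau|\leq Cn^{-1}|X(q)|\leq Cn^{-1/2}\|X\|,\qquad\|\pi_{j}X-X\|\leq Cn^{-1/2}|X(q)|\leq C\|X\|.
\end{equation}

\begin{lemma}\label{rightinverse}
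Let $(G_{i})$ be a smooth $b$-regular tuple, fix $j$, and put $m_{i}=s_{i}s_{j}$. For $X\in\cS_{j}$ and $i\leq j$, define endomorphisms $\Lambda_{i}X$ by $\la x,(\Lambda_{i}X)y\ra=\cB_{G_{i},X}(xy^{t},m_{i},m_{i})$. If $n$ is large, then $\Lambda=(\Lambda_{1},\dots,\Lambda_{j})$ has a smooth linear right inverse $E$ with $\|Ew\|\leq C\max_{i}\|w_{i}\|$.
\end{lemma}

\begin{proof}
For a tuple of endomorphisms $u=(u_{1},\dots,u_{j})$, write $\|u\|=\max\|u_{k}\|$ and $|u|=\max|u_{k}|$. Put
\[
X(u)=\sum_{k\leq j}\Sym\left((u_{k}^{t}\otimes m_{k}^{t}\otimes m_{k}^{t})G_{k}\right).
\]
By \eqref{basic} and \eqref{taubound}, $\|\pi_{j}X(u)\|\leq C\|u\|$. It suffices to show that $u\mapsto\Lambda\pi_{j}X(u)$ has an inverse bounded by $C$ for the norm $\|\cdot\|$.

Expanding the symmetrization gives
\[
\cB_{G_{i},X(u)}(xy^{t},m_{i},m_{i})=\tfrac13\sum_{k}\cB_{ik}(xy^{t}u_{k}^{t},m_{i}m_{k}^{t},m_{i}m_{k}^{t})+\tfrac23\sum_{k}\cB_{ik}(xy^{t}m_{k}^{t},m_{i}u_{k}^{t},m_{i}m_{k}^{t}).
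\]
Accordingly write $\Lambda\pi_{j}X(u)=\mathcal{D}u+\Phi u+\Phi'u$. Here $\mathcal{D}$ comes from the terms $\cB_{ik}-\cB^{0}_{ik}$ of both sums, and $\Phi$ comes from the terms $\cB^{0}_{ik}$ of the second sum. The operator $\Phi'$ comprises the terms $\cB^{0}_{ik}$ of the first sum and the effect of $\pi_{j}$.

Let $a_{i}=n^{-1}|m_{i}|^{2}=n^{-1}\tr(s_{i}^{2}s_{j}^{2})$. Each $s_{i}^{2}$ dominates $K^{-2}$ times the projection onto a hyperplane, so $a_{i}\geq K^{-4}(n-2)/n$. Directly,
\[
(\mathcal{D}u)_{i}=\tfrac13a_{i}^{2}\,(u_{i}+2p_{i}u_{i}),\qquad p_{i}u_{i}=\frac{\la u_{i},m_{i}\ra}{|m_{i}|^{2}}\,m_{i}.
\]
The projection $p_{i}$ is bounded by $C$ in both norms, because $|\la u_{i},m_{i}\ra|\leq n\|u_{i}\|\|m_{i}\|$. As $(1+2p_{i})^{-1}=1-\frac23p_{i}$, the same is true of $\mathcal{D}^{-1}$.

By \eqref{basic}, $\|\Phi u\|\leq C\|u\|$. For any endomorphism $z$,
\[
\la z,(\Phi u)_{i}\ra=\tfrac23\sum_{k}\cB^{0}_{ik}(zm_{k}^{t},m_{i}u_{k}^{t},m_{i}m_{k}^{t}),
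\]
so \eqref{R2} gives $|\Phi u|\leq C\ep|u|$. Since $\|u\|\leq|u|\leq\sqrt n\|u\|$ and $\sqrt n=\ep^{-5}$,
\[
\|(\mathcal{D}^{-1}\Phi)^{l}u\|\leq C^{l}\min\{1,\ep^{l-5}\}\,\|u\|.
\]
For large $n$, the Neumann series for $(\mathcal{D}+\Phi)^{-1}$ therefore converges, and its sum is bounded by $C$ for $\|\cdot\|$.

Finally, the first part of $\Phi'u$ has norm at most $C\ep\|u\|$ by \eqref{R1}. With $\tau$ and $q$ as in \eqref{projection} for $X=X(u)$, the second part is given by
\[
-\tfrac13\la\tau,y\ra\la x,G_{i}(m_{i}qm_{i}^{t})\ra-\tfrac23G_{i}(x,m_{i}\tau,m_{i}qy).
\]
For unit $x$ and $y$, \eqref{R3} and \eqref{taubound} bound this by $C|\tau|(\ep\sqrt n+1)\leq C\ep\|u\|$. Thus $\|\Phi'u\|\leq C\ep\|u\|$, and a second Neumann series finishes the proof.
\end{proof}

\begin{lemma}\label{orthogonal}
There is $b=b(J,K)$ such that, if $n$ is large, there is an everywhere $b$-regular tuple of smooth sections $G_{j}\in\Gamma(\cS_{j})$ with $\Gamma_{ij}=\delta_{ij}t_{j}^{2}I$. In particular, the $A_{j}$ are trace-free and $A_{i}\circ A_{j}=\delta_{ij}s_{j}^{2}$.

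For this tuple and each $j$, the derivative of $(\Gamma_{1j},\dots,\Gamma_{jj})$ with respect to $G_{j}\in\cS_{j}$ maps onto the space of all tuples of endomorphisms whose last entry is symmetric.
\end{lemma}

\begin{proof}
Start with the tuple of Lemma \ref{random}. By \eqref{R3} and \eqref{taubound}, $\|\pi_{j}G_{j}-G_{j}\|\leq C\ep$. So, after increasing $b$ as in Lemma \ref{stability}, it may be assumed that $G_{j}\in\cS_{j}$.

Suppose the required equations hold among $G_{1},\dots,G_{j-1}$. Replace $G_{j}$ by $G_{j}+Ew$, where $w_{i}=-\Gamma_{ij}$ for $i<j$ and $w_{j}$ is symmetric. This makes $\Gamma_{ij}$ vanish for $i<j$. The remaining equation is
\[
2w_{j}=t_{j}^{2}I-\Gamma_{jj}-\mathfrak{q}(Ew),\qquad\text{where}\quad\la x,\mathfrak{q}(X)y\ra=\cB_{X,X}(xy^{t},s_{j}^{2},s_{j}^{2}),
\]
and $\Gamma_{jj}$ refers to the tuple before the replacement. By \eqref{R1}, $\|\Gamma_{ij}-\delta_{ij}t_{j}^{2}I\|\leq b\ep$. By \eqref{basic},
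\[
\|\mathfrak{q}(X)-\mathfrak{q}(X')\|\leq C(\|X\|+\|X'\|)\|X-X'\|.
\]
For large $n$, the contraction principle gives a unique symmetric solution in a ball $\|w_{j}\|\leq C\ep$. It depends smoothly on the point of $M$. By Lemma \ref{stability}, the new tuple is regular with a larger constant. After $J$ steps all the equations hold.

The derivative in the last assertion is $X\mapsto(\Lambda_{1}X,\dots,\Lambda_{j-1}X,\Lambda_{j}X+(\Lambda_{j}X)^{t})$. It is surjective by Lemma \ref{rightinverse} applied to the final tuple.
\end{proof}

\begin{lemma}\label{ellipticity}
Let the $A_{j}$ be as in Lemma \ref{orthogonal}. At a point of $M$, let $L=\sum c_{j}A_{j}$, where $\sum c_{j}^{2}\leq K^{2}$ and $Q(L)\geq K^{-1}I$. If $n$ is large, then $L$ is elliptic.
\end{lemma}

\begin{proof}
Clearly $\|L\|\leq C$. By \eqref{Adefined} and \eqref{R2},
\begin{equation}\label{LL}
\Big|\cB_{L,L}(u,u',I)-\frac1n\sum_{j}\frac{c_{j}^{2}}{t_{j}}\tr(s_{j}^{2}u)\tr(s_{j}^{2}u')\Big|\leq C\ep|u||u'|.
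\end{equation}
Let $\xi$ be a unit covector. Taking $u=\xi\xi^{t}$ and $u'=xx^{t}$ in \eqref{LL} shows that the endomorphism $L_{\xi}$ satisfies $\|L_{\xi}\|^{2}\leq C\ep$. When $u'=u^{t}$, the sum in \eqref{LL} is nonnegative. Hence, for any endomorphism $u$,
\begin{equation}\label{lower}
|\Sym((u\otimes I\otimes I)L)|^{2}=\tfrac13\la u^{t}u,Q(L)\ra+\tfrac23\cB_{L,L}(u,u^{t},I)\geq\left(\tfrac1{3K}-C\ep\right)|u|^{2}.
\end{equation}

Let $v\in S^{2}$ be orthogonal to the image of \eqref{symbol}. Put $p=I-\xi\xi^{t}$, $u=pv$, and
\[
Y=\Sym((u\otimes p\otimes p)L)\in S^{3}(\xi^{\perp}).
\]
The tensors $(u\otimes p\otimes p)L$ and $(u\otimes I\otimes I)L$ differ in norm by at most $2|uL_{\xi}|\leq C\sqrt\ep\,|u|$. So \eqref{lower} gives $|Y|\geq c|u|$ for large $n$.

On the other hand, $2\la Y,\ell\ra=\la v,L\cdot\ell\ra=0$ for all $\ell\in S^{3}_{0}(\xi^{\perp})$. Thus $Y=\Sym(\tau\otimes p)$ for some $\tau\perp\xi$, and so $|Y|^{2}=3|\tr Y|^{2}/(n+1)$. Now $3\tr Y=uL(p)+2pL(u^{t}p)$. Because $L$ is trace-free, $L(p)=-L(\xi\xi^{t})$. By \eqref{basic}, $|\tr Y|\leq C|u|$, and therefore $|Y|\leq Cn^{-1/2}|u|$.

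For large $n$, the two estimates force $u=0$. As $v$ is symmetric, this means that $v=a\,\xi\otimes\xi$ for some $a\in\R$. Its pairing with $(n-2)\xi\otimes\xi+g$ is $(n-1)a$, so $v=0$.
\end{proof}

The next lemma collects what is used in Section \ref{proofsection}. It provides two families of spirals. The second can be adjusted so as to remain orthogonal to a perturbation of the first. Write $\mathbb{T}=(\R/2\pi\mathbb{Z})^{33}$.

\begin{lemma}\label{amplitudes}
For each $\kappa\geq1$ there is $n_{0}(\kappa)$ such that the following holds on every closed Riemannian manifold of dimension $n\geq n_{0}(\kappa)$. Let $T\in\Gamma(S^{2})$ be positive definite, with ratios of eigenvalues at most $\kappa$. There are $r>0$, smooth functions $\rho_{a},\vartheta_{a}$, and sections $U_{a},V_{a}\in\Gamma(S^{3}_{0})$, for $1\leq a\leq33$, with these properties.
\begin{enumerate}
\item For $\theta\in\mathbb{T}$, the field $L_{\theta}=\sum\rho_{a}(\cos\theta_{a}\,U_{a}+\sin\theta_{a}\,V_{a})$ satisfies $Q(L_{\theta})=T$. Every $L\in S^{3}_{0}$ based at $x\in M$ with $|L-L_{\theta}(x)|\leq r$ is elliptic.
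\item Consider the compact set of $(x,\theta,L,S)$ such that $L$ is as in (1) and $S\in S^{2}$ is based at $x$ with $|S|\leq r$. There are smooth functions $U_{a}',V_{a}'$ on this set, with values in the fiber of $S^{3}_{0}$ at $x$, such that for all $\theta'\in\mathbb{T}$ the tensor $W=\sum\rho_{a}(\cos\theta_{a}'\,U_{a}'+\sin\theta_{a}'\,V_{a}')$ satisfies
\[
L\circ W=0,\qquad Q(W)=T+S.
\]
\item On $\supp\rho_{a}$, the covector $d\vartheta_{a}$ is nonzero and is annihilated by $U_{a},V_{a},U_{a}',V_{a}'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta=n^{-1}\tr T$ and apply Lemma \ref{phases} to $H=T/\beta$. Extend $s_{1},\dots,s_{33}$ with period $33$ to $s_{1},\dots,s_{132}$. Apply Lemma \ref{orthogonal} with $J=132$ and $K=2\kappa$, and put $U_{a}=A_{a}$ and $V_{a}=A_{33+a}$. Then $Q(L_{\theta})=\sum\rho_{a}^{2}s_{a}^{2}=H$, and $L_{\theta}$ is elliptic by Lemma \ref{ellipticity}. Replace $\rho_{a}$ by $\sqrt\beta\rho_{a}$. Then (1) holds for small $r$, by compactness.

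By Lemma \ref{phases}(4), there is a smooth linear bundle map $S\mapsto(S_{a})$ with $\sum\rho_{a}^{2}s_{a}S_{a}s_{a}=S$. Extend the $S_{a}$ periodically too. Consider the following equations for unknowns $G_{j}\in\cS_{j}$, $j>66$:
\begin{equation}\label{second}
\Gamma_{ij}=\delta_{ij}t_{j}^{2}(I+S_{j})\quad(66<i\leq j),\qquad\la L_{y},s_{j}(G_{j})_{z}s_{j}\ra=0\quad\text{for all vectors }y,z.
\end{equation}

Suppose that $S=0$ and $L=L_{\theta}(x)=\sum_{i\leq66}c_{i}A_{i}$. Then the second equation reads $\sum_{i\leq66}c_{i}t_{i}^{-1}s_{i}\Gamma_{ij}=0$, so the tuple of Lemma \ref{orthogonal} is a solution. Because $\sum c_{i}^{2}s_{i}^{2}=T$ is positive definite, the map $(\Gamma_{ij})_{i\leq66}\mapsto\sum c_{i}t_{i}^{-1}s_{i}\Gamma_{ij}$ is surjective. By the last assertion of Lemma \ref{orthogonal}, the equations with index $j$ have surjective derivative with respect to $G_{j}$. They do not involve $G_{k}$ for $k>j$. Hence the derivative of the whole system is surjective.

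Restrict the variation of the unknowns to the orthogonal complement of the kernel of this derivative, and apply the implicit function theorem along the compact set $M\times\mathbb{T}$. After decreasing $r$, this gives solutions of \eqref{second} that depend smoothly on $(x,\theta,L,S)$. Define $U_{a}'=A_{66+a}$ and $V_{a}'=A_{99+a}$ from these solutions by \eqref{Adefined}. Then (2) follows from \eqref{AGamma} and \eqref{second}, and (3) follows from Lemma \ref{phases}(2).
\end{proof}

\section{Construction of the Einstein statistical structures}\label{proofsection}

From now on $(M,g)$ is fixed, and constants may depend on it and on $n$. Put $p=2n$. Fix finitely many vector fields that span $TM$. For a sequence $I$ of these fields, let $D_{I}$ be the composition of the corresponding covariant derivatives. For $\nu\geq1$ define
\[
\|F\|_{\nu}=\sum_{|I|\leq2}\nu^{-|I|}\|D_{I}F\|_{L^{p}},\qquad\|F\|_{\nu,\infty}=\sum_{|I|\leq2}\nu^{-|I|}\|D_{I}F\|_{L^{\infty}}.
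\]
The Sobolev inequality on balls of radius comparable to $1/\nu$ and the Leibniz rule give
\begin{equation}\label{products}
\begin{gathered}
\|F\|_{L^{\infty}}+\nu^{-1}\|DF\|_{L^{\infty}}\leq C\nu^{1/2}\|F\|_{\nu},\\
\|F\otimes F'\|_{\nu}\leq C\nu^{1/2}\|F\|_{\nu}\|F'\|_{\nu},\qquad\|F\otimes F'\|_{\nu}\leq C\|F\|_{\nu,\infty}\|F'\|_{\nu},
\end{gathered}
\end{equation}
with $C$ independent of $\nu$. If $\mathcal{A}$ is a fixed pseudodifferential operator of order $0$, then $D_{I}\mathcal{A}-\mathcal{A}D_{I}$ has order $|I|-1$, because $D_{I}$ has scalar principal symbol. Hence
\begin{equation}\label{commutator}
\|\mathcal{A}F\|_{\nu}\leq\left(\|\mathcal{A}\|_{L^{p}\to L^{p}}+O(\nu^{-1})\right)\|F\|_{\nu}.
\end{equation}

\begin{lemma}\label{wave}
Let $A\in\Gamma(S^{3}_{0})$ be supported in a fixed compact set on which $d\vartheta\neq0$, and suppose $A_{d\vartheta}=0$. Then $\|(1-\Pi)(e^{i\nu\vartheta}A)\|_{\nu}\leq C\nu^{-1}\|A\|_{C^{2}}$.
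\end{lemma}

\begin{proof}
By hypothesis, $\dv(e^{i\nu\vartheta}A)=e^{i\nu\vartheta}\dv A$. For $k=-1,0,1$, its $W^{k,p}$ norm is at most $C\nu^{k}\|A\|_{C^{2}}$. For $k=-1$ this follows from one integration by parts along $|d\vartheta|^{-2}d\vartheta$. The operator $\dv^{*}\mathcal{G}$ in \eqref{Pidefined} has order $-1$, which gives the claim.
\end{proof}

The point of the next lemma is that its constant involves no derivatives of $L$. The argument is that of Calder\'on and Zygmund \cite{CZ}.

\begin{lemma}\label{parametrix}
Let $\mathcal{C}$ be a compact set of elliptic tensors in the total space of $S^{3}_{0}$. There is a constant $C_{0}$ with the following property. For every $L\in\Gamma(S^{3}_{0})$ with values in $\mathcal{C}$, there is a pseudodifferential operator $R=(R_{1},R_{2})$ of order $0$ such that $P_{L}R-1$ has order $-1$ and $\|\Pi R_{1}\|_{L^{p}\to L^{p}}\leq C_{0}$.
\end{lemma}

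\begin{proof}
Let $\sigma$ be the principal symbol of \eqref{Pdefined}, and put $\varrho=\sigma^{*}(\sigma\sigma^{*})^{-1}$. This symbol is real, even, and homogeneous of degree $0$ in $\xi$. It is a smooth function of $(x,L(x),\xi)$. So its $\xi$-derivatives on the unit sphere are bounded in terms of $\mathcal{C}$.

Quantize $\varrho$ using fixed charts, fixed trivializations, a fixed partition of unity, and a fixed cutoff $\zeta(\xi)$ vanishing near $0$. The resulting operator $R$ is a right parametrix for $P_{L}$. In each chart, expand $\varrho=\sum\varrho_{k}(x)Y_{k}(\xi/|\xi|)$ in spherical harmonics. The sup norms of the $\varrho_{k}$ decay faster than any power of $k$, with constants that depend on $\mathcal{C}$ but not on $L$. By Mikhlin's theorem, the $L^{p}$ norms of the Fourier multipliers $\zeta Y_{k}$ grow at most polynomially. Summing bounds $R$ on $L^{p}$, and hence also $\Pi R_{1}$.
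\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{amplitudes} to $T=\Ric(g)-\lambda g$. By Lemma \ref{reduction}, it suffices to find smooth solutions of \eqref{system} with $\phi$ small in $C^{2}$. Three parameters $\eta$, $\mu$, $\nu$ will be chosen, in that order.

\smallskip
\emph{Choice of $\eta$.} Let $\mathcal{C}$ be the set of tensors $tL$, where $\frac12\leq t\leq1$ and $L$ is as in Lemma \ref{amplitudes}(1). Let $C_{0}$ be given by Lemma \ref{parametrix}. Consider fields
\begin{equation}\label{Wdefined}
W=\sum_{a}\rho_{a}\left(\cos(\nu\vartheta_{a})\,U_{a}'+\sin(\nu\vartheta_{a})\,V_{a}'\right),
\end{equation}
in which the arguments $\theta,L,S$ of $U_{a}'$ and $V_{a}'$ are smooth fields on $M$, bounded in $C^{2}$ independently of $\nu$. In $\|W\|_{\nu,\infty}$, every term in which an amplitude is differentiated is $O(\nu^{-1})$. The functions $U_{a}',V_{a}'$ are bounded. By \eqref{products}, there is therefore a constant $C_{1}$, \emph{independent of the fields $\theta,L,S$}, such that
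\begin{equation}\label{multiplier}
\|W\cdot\ell\|_{\nu}\leq\left(C_{1}+O(\nu^{-1})\right)\|\ell\|_{\nu},\qquad\|W\cdot\ell\|_{L^{p}}\leq C_{1}\|\ell\|_{L^{p}}.
\end{equation}
Fix $\eta\in(0,\frac12]$ with $\sqrt\eta\,C_{0}C_{1}\leq\frac18$.

\smallskip
\emph{Choice of $\mu$.} Put $\theta(x)=(\mu\vartheta_{a}(x))_{a}$, $L_{0}(x)=L_{\theta(x)}(x)$, and $L_{1}=\Pi L_{0}$. Then $Q(L_{0})=T$. By Lemma \ref{wave} and \eqref{products}, $\|L_{1}-L_{0}\|_{L^{\infty}}=O(\mu^{-1/2})$. Fix $\mu$ so large that $|L_{1}-L_{0}|\leq r$, and that
\[
S_{*}=\eta^{-1}(1-\eta)\left(T-Q(L_{1})\right)
\]
satisfies $|S_{*}|\leq r/2$. The field $\bar L=\sqrt{1-\eta}\,L_{1}$ is smooth and divergence-free, and takes values in $\mathcal{C}$. Let $R$ be given by Lemma \ref{parametrix} for $\bar L$. The operator $\mathcal{K}=P_{\bar L}R-1$ is compact on $L^{p}$. Choose an operator $\mathcal{K}_{0}$ of finite rank, with smooth kernel, such that $\|\mathcal{K}-\mathcal{K}_{0}\|_{L^{p}\to L^{p}}\leq\frac18$.

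All these objects are now fixed, and the symbols $O$ and $o$ below refer to $\nu\to\infty$.

\smallskip
\emph{The fixed point equation.} Let $\mathfrak{B}$ be the ball $\|F\|_{\nu}\leq\nu^{-3/4}$ in $W^{2,p}(S^{2})$. For $F\in\mathfrak{B}$, the field $\mathcal{K}_{0}F$ is $O(\nu^{-3/4})$ in every $C^{k}$. For large $\nu$ one can thus define $W(F)$ by \eqref{Wdefined}, with $U_{a}'$ and $V_{a}'$ evaluated at
\[
\left(x,\ \theta(x),\ L_{1}(x),\ S_{*}(x)-\eta^{-1}(\mathcal{K}_{0}F)(x)\right).
\]
By Lemma \ref{amplitudes}(2), there holds the exact identity
\begin{equation}\label{exact}
Q\left(\bar L+\sqrt\eta\,W(F)\right)=(1-\eta)Q(L_{1})+\eta(T+S_{*})-\mathcal{K}_{0}F=T-\mathcal{K}_{0}F.
\end{equation}
Define
\[
\ell=\Pi R_{1}F,\qquad\phi=(1+\Delta)^{-1}R_{2}F,\qquad e=\sqrt\eta\,(\Pi-1)W(F),\qquad L=\bar L+\sqrt\eta\,W(F)+e+\ell.
\]
Then $L$ is trace-free and divergence-free for every $F$. By \eqref{Pdefined}, $\bar L\cdot\ell-\cT'\phi=F+\mathcal{K}F$. Together with \eqref{exact}, this gives $Q(L)-\cT(\phi)=F-\Theta(F)$, where
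\begin{equation}\label{Theta}
-\Theta(F)=(\mathcal{K}-\mathcal{K}_{0})F+\sqrt\eta\,W(F)\cdot\ell+\left(\bar L+\sqrt\eta\,W(F)\right)\cdot e+Q(\ell+e)-\mathcal{N}(j^{2}\phi).
\end{equation}
Here $j^{2}\phi=(\phi,d\phi,Dd\phi)$ and $\mathcal{N}(j^{2}\phi)=\cT(\phi)-T-\cT'\phi$. So a fixed point of $\Theta$ solves \eqref{system}.

The amplitudes of $W(F)$ depend smoothly on the finite-dimensional parameter $\mathcal{K}_{0}F$. Hence $F\mapsto W(F)$ is bounded and Lipschitz from $\mathfrak{B}$ to $\|\cdot\|_{\nu,\infty}$, uniformly in $\nu$. By Lemma \ref{wave}, the map $F\mapsto e$ has size and Lipschitz constant $O(\nu^{-1})$ for $\|\cdot\|_{\nu}$. The maps $F\mapsto\ell$ and $F\mapsto j^{2}\phi$ are fixed operators of order $0$. The Lipschitz constants on $\mathfrak{B}$ of the five terms of \eqref{Theta} are now bounded as follows.
\begin{itemize}
\item That of the first term is at most $\frac18+o(1)$, by \eqref{commutator}.
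\item That of the second is at most $\frac18+o(1)$, by \eqref{commutator}, \eqref{multiplier}, and the choice of $\eta$. The variation of $W(F)$ contributes only $O(\|\ell\|_{\nu})=O(\nu^{-3/4})$.
\item That of the third is $O(\nu^{-1})$, by \eqref{products}.
\item Those of the last two are $O(\nu^{1/2}\nu^{-3/4})$, by \eqref{products}. This uses that, by \eqref{Tdefined}, $\mathcal{N}$ is an entire power series in $j^{2}\phi$ with smooth coefficients and no constant or linear term.
\end{itemize}
Also $\|\Theta(0)\|_{\nu}=O(\nu^{-1})$. For large $\nu$, it follows that $\Theta$ maps $\mathfrak{B}$ into itself with Lipschitz constant at most $\frac12$. Its fixed point satisfies $\|F\|_{\nu}=O(\nu^{-1})$. By \eqref{products}, $\|\phi\|_{C^{2}}=O(\nu^{-1/2})$.

\smallskip
\emph{Smoothness.} Write $\mathcal{J}=j^{2}(1+\Delta)^{-1}R_{2}$. For $F\in\mathfrak{B}$, consider the linear operator
\[
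\mathcal{M}_{F}F'=(\mathcal{K}-\mathcal{K}_{0})F'+\left(\sqrt\eta\,W(F)+\ell+e\right)\cdot\Pi R_{1}F'-d\mathcal{N}(j^{2}\phi)\,\mathcal{J}F'.
\]
On $\mathfrak{B}$, the fields $\ell$, $e$, and $j^{2}\phi$ are uniformly $O(\nu^{-1/4})$. So $\nu$ can be fixed so large that, in addition, $\|\mathcal{M}_{F}\|_{L^{p}\to L^{p}}\leq\frac12$ for all $F\in\mathfrak{B}$.

The iterates $F_{k}=\Theta^{k}(0)$ are smooth, and converge to the fixed point in $W^{2,p}$. Suppose they are bounded in $W^{m-1,p}$ for some $m\geq3$. Then the corresponding fields $\ell$ and $j^{2}\phi$ are bounded in $W^{m-1,p}\subset C^{m-2}$. The fields $W(F_{k})$ and $e$ are bounded in $C^{\infty}$. Let $|I|=m$, and apply $D_{I}$ to \eqref{Theta}. The result is $\mathcal{M}_{F_{k}}D_{I}F_{k}$ plus terms of two kinds.
\begin{itemize}
\item Commutators of order $m-1$ applied to $F_{k}$, multiplied by bounded coefficients.
\item Products, with bounded coefficients, of derivatives of $\ell$ and $j^{2}\phi$. Each factor has order at most $m-1$, and the total order is at most $m$. Since $m\geq3$, at most one factor has order $m-1$.
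\end{itemize}
All these terms are bounded in $L^{p}$ independently of $k$. Hence
\[
\|D_{I}F_{k+1}\|_{L^{p}}\leq\tfrac12\|D_{I}F_{k}\|_{L^{p}}+C_{m},
\]
and the iterates are bounded in $W^{m,p}$. By induction, the fixed point is smooth. So $L$ and $\phi$ are a smooth solution of \eqref{system}. As $\nu$ can be arbitrarily large, $\phi$ can be arbitrarily small in $C^{2}$.
\end{proof}

\end{document}
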